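\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\bb}[1]{\boldsymbol{#1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ind}{\mathbf{1}}
\allowdisplaybreaks

\title{A Gaussian product inequality for arbitrary functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\bb{X}=(X_1,\ldots,X_n)$ be a Gaussian vector with any mean and with covariance matrix $VV^{\top}$, where $V$ is any square matrix. It is shown that all nonnegative Borel functions $f_1,\ldots,f_n$ satisfy
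\[
\EE\left[\prod_{i=1}^n f_i(X_i)\right]\geq\prod_{i=1}^n \EE\left[f_{i*}(V_{ii}Z)\right],
\]
where $Z$ is standard normal and $f_*$ is the symmetric increasing rearrangement of $f$. This is a lower-bound counterpart of the Brascamp--Lieb--Luttinger inequality. It stands to Ball's plank theorem as the Gaussian product inequality stands to the real polarization problem. Consequences include a reverse \v{S}id\'ak inequality valid for every correlation matrix, a bound depending only on the spectrum, an extension to Gaussian mixtures, and a sharp volume form of Ball's theorem. The same change of variables proves Kunisky's conjecture on Gaussian minima for every $n\times n$ correlation matrix whose largest eigenvalue is at most $n/5$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The polarization problem and the plank problem both ask for a point at which several linear forms are far from zero at once. The first, posed by Ben\'itez, Sarantopoulos and Tonge \cite{BST}, concerns the product of the forms. Frenkel \cite{Frenkel} recognized it as the large-exponent limit of a conjectural Gaussian moment inequality. The version with real exponents, due to Li and Wei \cite{LiWei}, was recently proved by Ouimet and Greaves \cite{OG}: every centered Gaussian vector satisfies the Gaussian product inequality (GPI)
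\begin{equation}\label{eq:GPI}
\EE\left[\prod_{i=1}^n|X_i|^{\alpha_i}\right]\geq\prod_{i=1}^n\EE\left[|X_i|^{\alpha_i}\right],\qquad \alpha_1,\ldots,\alpha_n>0.
\end{equation}

The plank problem, which goes back to Tarski and Bang \cite{Bang}, is more demanding. Each form must be large separately, and the forms may be shifted. Ball \cite{Ball} solved it for all symmetric convex bodies. The core of his theorem, as isolated in \cite{AP}, is that for every $n\times n$ matrix $V$ with unit diagonal and every $\bb{m}\in\R^n$, there is a point $\bb{x}$ with
\begin{equation}\label{eq:Ball}
\|\bb{x}\|\leq\sqrt{n},\qquad |(V\bb{x})_i-m_i|\geq1,\quad i\in\{1,\ldots,n\}.
\end{equation}
A Gaussian inequality lying behind \eqref{eq:Ball} has to bound from below the probability of avoiding $n$ slabs. The probability of lying inside $n$ centered slabs is at least the product of the marginal probabilities \cite{Khatri,Sidak}. The analogous statement for their complements,
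\begin{equation}\label{eq:false}
\PP\left(|X_1|>t_1,\ldots,|X_n|>t_n\right)\geq\prod_{i=1}^n\PP(|X_i|>t_i),
\end{equation}
would contain \eqref{eq:GPI}, but it is false; see \cite{Kunisky} or Remark~\ref{rem:sharp}. Theorem~\ref{thm:main} shows how to repair it. The standard deviations on the right-hand side are replaced by the diagonal entries of any square root of the covariance matrix. The resulting inequality holds for all means and, after rearrangement, for all nonnegative functions. For example, if the covariance matrix is a correlation matrix $R$, then
\begin{equation}\label{eq:reverse.intro}
\PP\left(|X_1|>t_1,\ldots,|X_n|>t_n\right)\geq\prod_{i=1}^n\PP\Bigl(|Z|>t_i\bigl(\textstyle\sum_{j}R_{ij}^2\bigr)^{1/2}\Bigr),\qquad Z\sim\mathcal{N}(0,1).
\end{equation}

Earlier extensions of \eqref{eq:GPI} concern special functions: see \cite{MOM} for a version built on completely monotone functions, and \cite{Wang} for Wishart minors and the complex and quaternionic cases. For arbitrary functions, the Brascamp--Lieb--Luttinger inequality \cite{BLL} gives an upper bound in terms of symmetric decreasing rearrangements. The reverse H\"older inequality of Chen, Dafnis and Paouris \cite{CDP} gives the lower bound $\prod_i(\EE[f_i(X_i)^p])^{1/p}$ when $R\geq pI$ with $p>0$. That bound degenerates with the smallest eigenvalue of $R$, whereas \eqref{eq:reverse.intro} does not. Estimates for Gaussian minima up to constant factors are due to Gordon, Litvak, Sch\"utt and Werner \cite{GLSW}, and Kunisky \cite{Kunisky} has conjectured which correlation matrix is extremal. On the geometric side, the closest result is the theorem of Bakaev and Polyanskii \cite{BP} that a single central plank covers the most of a Euclidean ball among families of given total width. The proof below combines Bang's maximization argument and Ball's symmetrization with a change of variables of the type used in \cite{OG}.

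The scope of the result should be stated plainly. It does not imply \eqref{eq:GPI}, since for powers it gives a smaller constant. It does not settle Bang's affine plank conjecture for nonsymmetric bodies (see \cite{BY1}). It proves Kunisky's conjecture in every dimension, but only for matrices without a dominant eigenvalue.

Section~\ref{sec:main} contains the theorem and its proof. Section~\ref{sec:connection} compares the argument with those of \cite{OG,Bang,Ball,AP}, and Section~\ref{sec:consequences} derives the applications.

\section{Main result}\label{sec:main}

Write $|S|$ for the Lebesgue measure of $S\subseteq\R$. The symmetric increasing rearrangement of a Borel function $f:\R\to[0,\infty)$ is
\[
f_*(x)=\int_0^\infty\ind\left\{|x|>\tfrac12\,|\{f\leq s\}|\right\}\rd s .
\]
It is even, nondecreasing in $|x|$, and unchanged when $f$ is translated. If $f$ is itself even and nondecreasing in $|x|$, then $f_*=f$ almost everywhere. If $f=\ind_{\R\setminus S}$, then $f_*(x)=\ind\{|x|>|S|/2\}$. The convention $0\cdot\infty=0$ is used throughout.

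\begin{theorem}[GPI for arbitrary functions]\label{thm:main}
Let $V$ be a real $n\times n$ matrix, and let $\bb{\xi}$ be a random vector in $\R^n$ with density $\varphi(\|\bb{x}\|)$, where $\varphi$ is nonincreasing. Then, for all Borel functions $f_1,\ldots,f_n:\R\to[0,\infty)$,
\begin{equation}\label{eq:main}
\EE\left[\prod_{i=1}^n f_i\bigl((V\bb{\xi})_i\bigr)\right]\geq\EE\left[\prod_{i=1}^n f_{i*}(V_{ii}\xi_i)\right].
\end{equation}
In particular, if $\bb{X}$ is Gaussian with any mean and with covariance matrix $VV^{\top}$, and $Z\sim\mathcal{N}(0,1)$, then
\begin{equation}\label{eq:main.Gaussian}
\EE\left[\prod_{i=1}^n f_i(X_i)\right]\geq\prod_{i=1}^n\EE\left[f_{i*}(V_{ii}Z)\right].
\end{equation}
Equality holds when $V$ is diagonal and invertible, $\bb{X}$ is centered, and each $f_i$ is even and nondecreasing in $|x|$.
\end{theorem}

Call a square matrix $A$ \emph{symmetrizable} if $\Omega A$ is symmetric and positive semidefinite for some diagonal matrix $\Omega$ with positive diagonal entries. The proof uses two lemmas. The first rotates $V$ into this form, with an arbitrarily small loss in each diagonal entry.

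\begin{lemma}\label{lem:rotation}
Let $V$ be an $n\times n$ matrix with positive diagonal entries, and let $0<\kappa<1$. There is an orthogonal matrix $U$ such that $VU$ is symmetrizable and $(VU)_{ii}\geq\kappa V_{ii}$ for every $i$.
\end{lemma}

\begin{proof}
Choose $q>0$ with $n^{-1/q}\geq\kappa$. On the compact convex set $\mathcal{C}$ of matrices of operator norm at most one, define
\[
J(M)=\sum_{i=1}^n\left(\frac{V_{ii}}{(VM)_{ii}}\right)^{q}
\]
if all the denominators are positive, and $J(M)=+\infty$ otherwise. This function is lower semicontinuous and $J(I)=n$. It therefore has a minimizer $M$, and the numbers $h_i=(VM)_{ii}$ satisfy $h_i\geq n^{-1/q}V_{ii}\geq\kappa V_{ii}$.

Let $\Omega=\diag(V_{ii}^q h_i^{-q-1})$. Differentiating $J$ along the segment from $M$ to any $M'\in\mathcal{C}$ gives
\[
\tr(\Omega VM')\leq\tr(\Omega VM).
\]
Take a polar decomposition $\Omega V=HU^{\top}$, with $H$ positive semidefinite and $U$ orthogonal. The choice $M'=U$ yields $\tr H\leq\tr(HN)$, where $N=U^{\top}M\in\mathcal{C}$. In an orthonormal eigenbasis $(\bb{w}_k)$ of $H$, with eigenvalues $\lambda_k\geq0$, this reads
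\[
\sum_k\lambda_k\bigl(1-\langle N^{\top}\bb{w}_k,\bb{w}_k\rangle\bigr)\leq0 .
\]
Since $\|N^{\top}\bb{w}_k\|\leq1$, it follows that $N^{\top}\bb{w}_k=\bb{w}_k$ whenever $\lambda_k>0$. Hence $HN=H$, that is, $\Omega VM=H=\Omega VU$. Thus $VU=VM$ has both required properties.
\end{proof}

The second lemma says that the whole space can be pushed out of the forbidden sets by bounded displacements, with no loss of volume.

\begin{lemma}\label{lem:transport}
Let $\ell_1,\ldots,\ell_n$ be linear forms on $\R^d$ and let $\bb{b}_1,\ldots,\bb{b}_n\in\R^d$. Suppose that $A=(\ell_i(\bb{b}_j))_{i,j}$ is symmetrizable and has positive diagonal entries. Let $\tau_1,\ldots,\tau_n>0$, let $S_1,\ldots,S_n\subseteq\R$ be Borel sets with $|S_i|<2\tau_iA_{ii}$, and put
\[
G=\{\bb{x}\in\R^d:\ell_i(\bb{x})\notin S_i\text{ for every }i\}.
\]
If $g$ and $g_0$ are nonnegative Borel functions on $\R^d$ such that
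\begin{equation}\label{eq:minorant}
g\Bigl(\bb{y}+\sum_i\eta_i\bb{b}_i\Bigr)\geq g_0(\bb{y})\qquad\text{for all }\bb{y}\in\R^d\text{ and }|\eta_i|\leq\tau_i,
\end{equation}
then $\int_G g\geq\int_{\R^d}g_0$.
\end{lemma}

\begin{proof}
Enlarging the sets $S_i$ only shrinks $G$. By outer regularity, they may be assumed open and nonempty, still with $|S_i|<2\tau_iA_{ii}$. Define
\[
\phi_i(s)=\frac{\tau_i}{|S_i|}\int_{S_i}\sgn(s-r)\,\rd r,\qquad \Phi_i(s)=\int_0^s\phi_i(r)\,\rd r,\qquad
F(\bb{x})=\bb{x}-\sum_i\phi_i(\ell_i(\bb{x}))\,\bb{b}_i .
\]
Each $\phi_i$ is Lipschitz and nondecreasing, with $|\phi_i|\leq\tau_i$. Its derivative equals $2\tau_i/|S_i|$ everywhere on $S_i$ and vanishes almost everywhere off $S_i$. Each $\Phi_i$ is therefore convex, Lipschitz and continuously differentiable.

\emph{Every point has a preimage in $G$.} Let $H=\Omega A$ be symmetric and positive semidefinite, where $\Omega=\diag(\omega_i)$ and $\omega_i>0$. Fix $\bb{y}\in\R^d$ and consider
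\[
W(\bb{\eta})=\sum_i\omega_i\Phi_i\bigl(\ell_i(\bb{y})+(A\bb{\eta})_i\bigr)-\frac12\bb{\eta}^{\top}H\bb{\eta},\qquad\bb{\eta}\in\R^n .
\]
This function is invariant under translations by $\ker H=\ker A$. On the orthogonal complement of that kernel it tends to $-\infty$, because the sum grows at most linearly. Hence $W$ has a maximizer $\bb{\eta}$.

Let $\bb{\zeta}$ be the vector with entries $\phi_i(\ell_i(\bb{y})+(A\bb{\eta})_i)$. Since $A^{\top}\Omega=H$,
\[
\bb{0}=\nabla W(\bb{\eta})=H(\bb{\zeta}-\bb{\eta}).
\]
Thus $A\bb{\zeta}=A\bb{\eta}$, and $\bb{\zeta}$ is also a maximizer. Put $\bb{x}=\bb{y}+\sum_i\zeta_i\bb{b}_i$. Then $\ell_i(\bb{x})=\ell_i(\bb{y})+(A\bb{\eta})_i$, so $\zeta_i=\phi_i(\ell_i(\bb{x}))$ and $F(\bb{x})=\bb{y}$.

Suppose that $\ell_i(\bb{x})\in S_i$ for some $i$. Near this value, $\Phi_i$ is a quadratic polynomial with second derivative $2\tau_i/|S_i|$, and the other $\Phi_j$ are convex. For small $\e>0$, therefore,
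\[
W(\bb{\zeta}+\e\bb{e}_i)+W(\bb{\zeta}-\e\bb{e}_i)-2W(\bb{\zeta})\geq\e^2\omega_iA_{ii}\left(\frac{2\tau_iA_{ii}}{|S_i|}-1\right)>0 .
\]
This contradicts maximality, so $\bb{x}\in G$.

\emph{Change of variables.} The forms $\ell_i$ are nonzero, so they pull null sets back to null sets. Hence $DF=I$ almost everywhere on $G$. The area formula for the Lipschitz map $F$ \cite[Section~3.3]{EG} gives
\[
\int_G g(\bb{x})\,\rd\bb{x}=\int_{\R^d}\ \sum_{\bb{x}\in G,\ F(\bb{x})=\bb{y}}g(\bb{x})\,\rd\bb{y}.
\]
For every $\bb{y}$ the sum has at least one term. Each term is at least $g_0(\bb{y})$, by \eqref{eq:minorant} and the bound $|\phi_i|\leq\tau_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Sets.} The first step is to show that, for Borel sets $S_i\subseteq\R$ and $t_i=|S_i|/2$,
\begin{equation}\label{eq:sets}
\PP\bigl((V\bb{\xi})_i\notin S_i\text{ for every }i\bigr)\geq\PP\bigl(|V_{ii}\xi_i|>t_i\text{ for every }i\bigr).
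\end{equation}
The right-hand side vanishes if some $t_i$ is infinite or some $V_{ii}$ is zero. Changing the sign of a column of $V$ affects neither side. One may thus assume that $t_i<\infty$ and $V_{ii}>0$ for every $i$.

Fix $\tau_i>t_i/V_{ii}$, and choose $\kappa\in(0,1)$ with $t_i<\kappa\tau_iV_{ii}$ for every $i$. Let $U$ be given by Lemma~\ref{lem:rotation}. Take $\ell_i(\bb{x})=(V\bb{x})_i$ and $\bb{b}_i=U\bb{e}_i$, so that $A=VU$ is symmetrizable and $|S_i|<2\tau_iA_{ii}$. The vectors $\bb{b}_i$ form an orthonormal basis. Consequently, whenever $|\eta_i|\leq\tau_i$,
\[
\Bigl\|\bb{y}+\sum_i\eta_i\bb{b}_i\Bigr\|^2\leq\sum_i\bigl(|\langle\bb{y},\bb{b}_i\rangle|+\tau_i\bigr)^2 .
\]
Since $\varphi$ is nonincreasing, Lemma~\ref{lem:transport} applies with $g(\bb{x})=\varphi(\|\bb{x}\|)$. In the coordinates $u_i=\langle\bb{y},\bb{b}_i\rangle$, it shows that the left-hand side of \eqref{eq:sets} is at least
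\[
\int_{\R^n}\varphi\Bigl(\bigl\{\textstyle\sum_i(|u_i|+\tau_i)^2\bigr\}^{1/2}\Bigr)\rd\bb{u}=\PP\bigl(|\xi_i|>\tau_i\text{ for every }i\bigr).
\]
The equality follows by translating each orthant separately. Letting $\tau_i\downarrow t_i/V_{ii}$ proves \eqref{eq:sets}.

\emph{Functions.} Write $f_i(x)=\int_0^\infty\ind\{x\notin S_i(s_i)\}\,\rd s_i$, where $S_i(s)=\{f_i\leq s\}$. Apply \eqref{eq:sets} to the sets $S_i(s_i)$ and integrate over $(s_1,\ldots,s_n)\in(0,\infty)^n$. By Tonelli's theorem and the definition of $f_{i*}$, the result is \eqref{eq:main}.

For \eqref{eq:main.Gaussian}, represent $\bb{X}$ as $\bb{m}+V\bb{\xi}$ with $\bb{\xi}$ standard Gaussian. Apply \eqref{eq:main} to the functions $f_i(m_i+\cdot)$, whose rearrangements are $f_{i*}$, and use the independence of the $\xi_i$. The equality statement holds because $f_{i*}=f_i$ almost everywhere in that case.
\end{proof}

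\section{Connection with the proofs of the GPI and of the plank theorem}\label{sec:connection}

Let $X_i=\langle\bb{v}_i,\bb{\xi}\rangle$, with unit vectors $\bb{v}_i$ and $\bb{\xi}$ standard Gaussian. In these coordinates, the change of variables of Ouimet and Greaves \cite{OG} is
\[
\bb{x}\longmapsto\bb{x}-\sum_i\frac{c_i}{\langle\bb{v}_i,\bb{x}\rangle}\,\bb{v}_i .
\]
It has the shape of the map $F$ in Lemma~\ref{lem:transport}, with $\phi_i(s)=c_i/s$ and $\bb{b}_i=\bb{v}_i$. For linearly independent $\bb{v}_i$, each point has $2^n$ preimages, and their reciprocal Jacobians sum to one. Averaging over the preimages is what produces the exact constant in \eqref{eq:GPI}, and it depends on the algebraic form of $c_i/s$. In Lemma~\ref{lem:transport}, the functions $\phi_i$ are instead fitted to the sets to be avoided. No averaging identity is used: one preimage is selected by maximization, and the Jacobian is one almost everywhere on $G$.

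When $S_i$ is an interval, $\phi_i$ takes only the values $\pm\tau_i$ outside it. The selected preimage is then a signed sum $\bb{y}+\sum_i\pm\tau_i\bb{b}_i$, and the maximization of $W$ is a form of Bang's lemma \cite{Bang}. Letting $\bb{y}$ vary and estimating the volume of the selected points is in the spirit of the Alexandrov--Bakelman--Pucci method. A sharp volume form of Bang's theorem for the Euclidean ball was obtained earlier in \cite{BP}.

The idea of symmetrizing a matrix by a rotation and a rescaling of its rows is Ball's \cite{Ball}. Akopyan and Polyanskii \cite{AP} carry it out by minimizing, over orthogonal matrices, the function $J$ of Lemma~\ref{lem:rotation} with $q=2$. Two changes are needed here. Minimizing over all contractions makes the symmetrized matrix positive semidefinite, so that $W$ has a maximizer. Taking $q$ large protects each diagonal entry separately. Because the displacements $\bb{b}_i$ are orthonormal, their cost then splits over the coordinates, and this gives the product in \eqref{eq:main.Gaussian}.

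Conversely, \eqref{eq:Ball} is the large-deviation limit of \eqref{eq:main.Gaussian}. Suppose that the open slabs $|(V\bb{x})_i-m_i|<1$ cover the centered ball of radius $r$. Dilating them by $s$ and applying \eqref{eq:main.Gaussian} gives
\[
\PP(\|\bb{\xi}\|>sr)\geq\PP(|Z|>s)^n .
\]
Taking logarithms and letting $s\to\infty$ yields $r\leq\sqrt n$. Every larger ball thus contains an uncovered point, and \eqref{eq:Ball} follows by compactness.

\section{Consequences of Theorem~\ref{thm:main}}\label{sec:consequences}

This section gives a reverse \v{S}id\'ak inequality (Corollary~\ref{cor:Sidak}), a bound for mixed constraints (Corollary~\ref{cor:mixed}), a spectral bound (Corollary~\ref{cor:spectral}), the result on Kunisky's conjecture (Corollary~\ref{cor:Kunisky}), an extension to Gaussian mixtures (Corollary~\ref{cor:mixtures}), and a volume form of Ball's theorem (Corollary~\ref{cor:volume}). Throughout, $Z$ is standard normal.

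The cosine matrix $R^{\cos}=(\cos(\pi(i-j)/n))_{i,j}$ is the Gram matrix of $n$ evenly spaced directions in a plane. For a centered Gaussian vector with this covariance matrix, $\min_i|X_i|$ has the law of $\chi\sin\Theta$. Here $\chi$ has density $re^{-r^2/2}$ on $(0,\infty)$, and $\Theta$ is independent of $\chi$ and uniform on $[0,\pi/(2n)]$; see \cite[Section~2]{Kunisky}. The tail function of this minimum is therefore
\begin{equation}\label{eq:cos}
Q_n(t)=\frac{2n}{\pi}\int_0^{\pi/(2n)}\exp\left(-\frac{t^2}{2\sin^2\theta}\right)\rd\theta .
\end{equation}

The symmetric square root is a natural choice of $V$, and its diagonal is easy to estimate.

\begin{corollary}[Reverse \v{S}id\'ak inequality]\label{cor:Sidak}
Let $\bb{X}$ be Gaussian with any mean, and suppose that its covariance matrix $R$ has unit diagonal. Put $r_i=(\sum_jR_{ij}^2)^{1/2}$. Then, for all nonnegative Borel functions,
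\[
\EE\left[\prod_{i=1}^nf_i(X_i)\right]\geq\prod_{i=1}^n\EE\left[f_{i*}\bigl((R^{1/2})_{ii}Z\bigr)\right]\geq\prod_{i=1}^n\EE\left[f_{i*}(Z/r_i)\right].
\]
In particular, \eqref{eq:reverse.intro} holds for all $t_1,\ldots,t_n\geq0$.
\end{corollary}

\begin{proof}
The first inequality is \eqref{eq:main.Gaussian} with $V=R^{1/2}$. Let $\nu_i$ be the spectral measure of $R$ at $\bb{e}_i$. H\"older's inequality gives
\[
1=\int\lambda\,\rd\nu_i\leq\left(\int\lambda^{1/2}\,\rd\nu_i\right)^{2/3}\left(\int\lambda^2\,\rd\nu_i\right)^{1/3}=\bigl\{(R^{1/2})_{ii}\,r_i\bigr\}^{2/3}.
\]
Thus $(R^{1/2})_{ii}\geq1/r_i$, and $f_{i*}$ is nondecreasing in $|x|$.
\end{proof}

\begin{remark}\label{rem:sharp}
The factors $r_i$ in \eqref{eq:reverse.intro} cannot be replaced by $cr_i$ with a universal constant $c<1$. Indeed, let all entries of $R$ be one, so that $r_i^2=n$. Choose the means so that the $n$ slabs of half-width $t$ tile $[-nt,nt]$. As $t\to\infty$, the logarithms of the two sides are asymptotic to $-n^2t^2/2$ and $-c^2n^2t^2/2$.

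For centered vectors the factors are optimal to within $11\%$. If $R=R^{\cos}$ and $n\geq2$, then $r_i^2=n/2$, while \eqref{eq:cos} gives $Q_n(t)\leq\exp(-2n^2t^2/\pi^2)$. This forces $c\geq\sqrt8/\pi>0.9$. It also shows that \eqref{eq:false} fails for $n\geq3$ and large $t$.
\end{remark}

Since the mean is arbitrary, Theorem~\ref{thm:main} can be applied conditionally. This yields a counterpart, for probabilities, of the mixed-sign moment bounds in \cite[Corollary~7]{OG}.

\begin{corollary}[Mixed constraints]\label{cor:mixed}
Let $\bb{X}\sim\mathcal{N}(\bb{0},\Sigma)$ with $\Sigma$ positive definite, and let $\mathcal{J}\subsetneq\{1,\ldots,n\}$. Let $(h_i)_{i\notin\mathcal{J}}$ be the diagonal of the symmetric square root of the conditional covariance matrix of $(X_i)_{i\notin\mathcal{J}}$ given $(X_j)_{j\in\mathcal{J}}$. Then, for all $t_1,\ldots,t_n\geq0$,
\[
\PP\bigl(|X_j|\leq t_j\text{ for }j\in\mathcal{J},\ |X_i|>t_i\text{ for }i\notin\mathcal{J}\bigr)\geq\prod_{j\in\mathcal{J}}\PP(|X_j|\leq t_j)\prod_{i\notin\mathcal{J}}\PP(h_i|Z|>t_i).
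\]
\end{corollary}

\begin{proof}
Given $(X_j)_{j\in\mathcal{J}}$, the remaining coordinates are Gaussian with a nonrandom covariance matrix. By \eqref{eq:main.Gaussian}, the conditional probability of the second group of constraints is at least the second product. The Khatri--\v{S}id\'ak inequality \cite{Khatri,Sidak} bounds the probability of the first group from below by the first product.
\end{proof}

When the forbidden sets have a common size, only the eigenvalues are needed.

\begin{corollary}[Spectral bound]\label{cor:spectral}
Let $\bb{X}$ be Gaussian with any mean, and let $\lambda_1,\ldots,\lambda_n$ be the eigenvalues of its covariance matrix $\Sigma$. If $S_1,\ldots,S_n$ are Borel sets with $|S_i|\leq2t$, then
\[
\PP(X_i\notin S_i\text{ for every }i)\geq\prod_{j=1}^n\PP\bigl(\sqrt{\lambda_j}\,|Z|>t\bigr).
\]
\end{corollary}

\begin{proof}
One may assume that every $\lambda_j$ is positive. The function $u\mapsto\log\PP(|Z|>u)$ is concave and nonincreasing on $[0,\infty)$, and $h\mapsto t/h$ is convex. Hence $\psi(h)=\log\PP(h|Z|>t)$ is concave on $(0,\infty)$. Write $\Sigma=O\diag(\lambda_j)O^{\top}$ with $O$ orthogonal. Then $(\Sigma^{1/2})_{ii}=\sum_jO_{ij}^2\sqrt{\lambda_j}$, and the matrix $(O_{ij}^2)$ is doubly stochastic. Jensen's inequality gives $\sum_i\psi((\Sigma^{1/2})_{ii})\geq\sum_j\psi(\sqrt{\lambda_j})$. Now apply \eqref{eq:main.Gaussian} with $V=\Sigma^{1/2}$.
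\end{proof}

\begin{remark}
For a centered vector, the smallest absolute coefficient in an orthonormal basis is therefore stochastically minimal in the Karhunen--Lo\`eve basis. This covers the conjecture of Mallat and Zeitouni \cite{MZ} when exactly one coefficient is discarded. Nothing is claimed about the general case, for which see \cite{LT,GJL}.
\end{remark}

Kunisky \cite[Conjecture~3.1]{Kunisky} conjectured that $\PP(\min_i|X_i|\geq t)\geq Q_n(t)$ for every centered Gaussian vector with unit variances and every $t\geq0$. Lemma~\ref{lem:transport}, used without any rotation, proves this unless the coordinates are strongly aligned.

\begin{corollary}[Gaussian minima]\label{cor:Kunisky}
Let $\bb{X}$ be Gaussian with any mean, and suppose that its covariance matrix $R$ has unit diagonal. Put $B=\max_{\bb{\sigma}\in\{-1,1\}^n}\bb{\sigma}^{\top}R\bb{\sigma}$. Then, for every $t\geq0$,
\begin{equation}\label{eq:min.bound}
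\PP\Bigl(\min_i|X_i|\geq t\Bigr)\geq\exp\left(-\sqrt{\frac2\pi}\,nt-\frac{Bt^2}{2}\right).
\end{equation}
If $B\leq2n^2/\pi^2$, and in particular if the largest eigenvalue of $R$ is at most $n/5$, then
\[
\PP\Bigl(\min_i|X_i|\geq t\Bigr)\geq Q_n(t),\qquad t\geq0 .
\]
\end{corollary}

\begin{proof}
Write $X_i=m_i+\langle\bb{v}_i,\bb{\xi}\rangle$, where $\bb{\xi}$ is standard Gaussian in $\R^n$ and the $\bb{v}_i$ have Gram matrix $R$. Fix $\tau>t$. In Lemma~\ref{lem:transport}, take $\ell_i=\langle\bb{v}_i,\cdot\rangle$, $\bb{b}_i=\bb{v}_i$, $\tau_i=\tau$ and $S_i=(-m_i-t,-m_i+t)$. Then $A=R$ is symmetrizable. By convexity, $\|\sum_i\eta_i\bb{v}_i\|^2\leq B\tau^2$ whenever $|\eta_i|\leq\tau$. If $g$ is the standard Gaussian density, \eqref{eq:minorant} therefore holds with
\[
g_0(\bb{y})=g(\bb{y})\exp\left(-\tau\sum_i|\langle\bb{v}_i,\bb{y}\rangle|-\frac{B\tau^2}{2}\right).
\]
Jensen's inequality and $\EE|Z|=\sqrt{2/\pi}$ give $\int g_0\geq\exp(-\sqrt{2/\pi}\,n\tau-B\tau^2/2)$. Letting $\tau\downarrow t$ proves \eqref{eq:min.bound}.

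It remains to bound $Q_n$ from above. Put $a=2nt/\pi$. Since $\sin\theta\leq\theta$,
\[
Q_n(t)\leq\PP(\chi\Theta>t)=\int_a^\infty(s-a)e^{-s^2/2}\,\rd s=e^{-a^2/2}L(a),\qquad L(a)=\int_0^\infty re^{-r^2/2-ar}\,\rd r .
\]
Let $\mu(a)$ and $v(a)$ be the mean and variance of the probability density $re^{-r^2/2-ar}/L(a)$ on $(0,\infty)$. Then
\[
(\log L)'=-\mu,\qquad\mu'=-v,\qquad L(0)=1,\qquad\mu(0)=\sqrt{\pi/2}.
\]
Integrating the derivative of $r^2e^{-r^2/2-ar}$ over $(0,\infty)$ gives $v=2-a\mu-\mu^2$, and hence
\[
v'=av+\mu(2v-1).
\]
If $v$ exceeded $1/2$ at some $a\geq0$, it would be increasing from there on. Then $\mu'<-1/2$ on a half-line, which is impossible because $\mu>0$. Thus $v\leq1/2$ on $[0,\infty)$, and Taylor's formula yields $\log L(a)\leq-a\sqrt{\pi/2}+a^2/4$. Consequently,
\[
Q_n(t)\leq\exp\left(-\sqrt{\frac2\pi}\,nt-\frac{n^2t^2}{\pi^2}\right).
\]
Comparison with \eqref{eq:min.bound} gives the second assertion. Finally, $B$ is at most $n$ times the largest eigenvalue of $R$, and $1/5<2/\pi^2$.
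\end{proof}

\begin{remark}
For $R^{\cos}$ itself, $B=1/\sin^2(\pi/(2n))$, which is asymptotically twice the threshold. Matrices near the conjectured extremizer are therefore not covered. Some restriction on $B$ is unavoidable when the mean is arbitrary, as the first example of Remark~\ref{rem:sharp} shows.
\end{remark}

A random variable is a \emph{Gaussian mixture} if it has the law of $\sigma Z$, with $\sigma>0$ independent of $Z$. Examples include the densities proportional to $e^{-|x|^p}$ and the symmetric $p$-stable laws, for $0<p\leq2$; see \cite{ENT}.

\begin{corollary}[Gaussian mixtures]\label{cor:mixtures}
Let $\xi_1,\ldots,\xi_n$ be independent Gaussian mixtures. For every $n\times n$ matrix $V$ and all nonnegative Borel functions,
\[
\EE\left[\prod_{i=1}^nf_i\bigl((V\bb{\xi})_i\bigr)\right]\geq\prod_{i=1}^n\EE\left[f_{i*}(V_{ii}\xi_i)\right].
\]
In particular, if the $\xi_i$ have density $e^{-|x|}/2$ and $V$ has unit diagonal, then, for all Borel sets $S_i$,
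\[
\PP\bigl((V\bb{\xi})_i\notin S_i\text{ for every }i\bigr)\geq\exp\left(-\frac12\sum_i|S_i|\right).
\]
\end{corollary}

\begin{proof}
Write $\xi_i=\sigma_iZ_i$, with all $2n$ variables independent. Given the $\sigma_i$, apply \eqref{eq:main.Gaussian} to the matrix $V\diag(\sigma_i)$, whose diagonal entries are $V_{ii}\sigma_i$. Then average over the $\sigma_i$.
\end{proof}

\begin{remark}
The inequality fails for uniform variables on $[-1,1]$. On the square, the smaller of $|\xi_1+\xi_2/2|$ and $|\xi_2-\xi_1/2|$ never exceeds $5/6$, whereas $|\xi_1|$ and $|\xi_2|$ both exceed $5/6$ with positive probability. One-sided exponential variables, which correspond to simplices and hence to the affine plank conjecture, are also outside the reach of this argument.
\end{remark}

The last application replaces the existence of one uncovered point in Ball's theorem by a sharp lower bound on the uncovered volume.

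\begin{corollary}[Volume form of Ball's theorem]\label{cor:volume}
Let $K\subset\R^d$ be a convex body with $K=-K$, and let $\ell_1,\ldots,\ell_n$ be linear forms with $\max_K\ell_i=1$. Let $S_1,\ldots,S_n\subseteq\R$ be Borel sets with $\rho=\frac12\sum_i|S_i|<1$. Then
\[
\vol\{\bb{x}\in K:\ell_i(\bb{x})\notin S_i\text{ for every }i\}\geq(1-\rho)^d\vol(K).
\]
Equality holds when $K$ is the cross-polytope, the $\ell_i$ are distinct coordinates, and the $S_i$ are centered intervals.
\end{corollary}

\begin{proof}
Choose $\rho_i>|S_i|/2$ with $\rho'=\sum_i\rho_i<1$, and choose $\kappa\in(0,1)$ with $|S_i|<2\kappa\rho_i$ for every $i$. Pick $\bb{x}_i\in K$ with $\ell_i(\bb{x}_i)=1$, and set $V_{ij}=\sqrt{\rho_j}\,\ell_i(\bb{x}_j)$. Let $U$ be given by Lemma~\ref{lem:rotation}, and put
\[
\bb{b}_i=\sum_jU_{ji}\sqrt{\rho_j}\,\bb{x}_j,\qquad\tau_i=\sqrt{\rho_i}.
\]
Then $A=(\ell_i(\bb{b}_j))=VU$ is symmetrizable and $|S_i|<2\tau_iA_{ii}$. If $|\eta_i|\leq\tau_i$, the Cauchy--Schwarz inequality gives
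\[
\sum_j\sqrt{\rho_j}\,|(U\bb{\eta})_j|\leq\sqrt{\rho'}\,\|\bb{\eta}\|\leq\rho'.
\]
Since $K$ is symmetric and convex, it follows that $\sum_i\eta_i\bb{b}_i\in\rho'K$. Apply Lemma~\ref{lem:transport} with $g=\ind_K$ and $g_0=\ind_{(1-\rho')K}$, and let $\rho'\downarrow\rho$.

In the stated equality case, the uncovered part of each orthant is, up to a null set, a translate of the corresponding part of $(1-\rho)K$.
\end{proof}

\begin{remark}
When the $S_i$ are intervals, $\rho$ is the total relative width of the planks, and positivity of the uncovered volume is Ball's theorem. For Euclidean balls, the bound of \cite{BP} is sharper. Other volume estimates for plank coverings are studied in \cite{BY2}.
\end{remark}

\end{document}
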